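\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[left=2.5cm,right=2.5cm,top=2.7cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Rek}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\numberwithin{equation}{section}

\begin{document}

\title[Local uniqueness for a critical Hartree equation]{A short proof of local uniqueness for the critical Hartree equation in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A02, 35B33, 35B40, 35J61}
\keywords{Hartree equation; Global Pohozaev identities; Poisson kernel; Robin function; Local uniqueness.}

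\begin{abstract}
We consider positive single-bubble solutions of
\[
-\Delta u=\Big(\int_\Omega\frac{u^{2_\mu^*}(\xi)}{|x-\xi|^\mu}\,d\xi\Big)u^{2_\mu^*-1}+\eps u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\]
where $\Omega\subset\R^N$ is smooth and bounded and $2_\mu^*=\frac{2N-\mu}{N-2}$. A theorem of Squassina, Yang and Zhao says that, for $N\ge6$, suitable $\mu$ and small $\eps>0$, at most one such solution concentrates at a given nondegenerate critical point of the Robin function. We give a short proof, valid for all $0<\mu\le4$. It rests on the Pohozaev identities on $\partial\Omega$, which contain no nonlocal term, and on one Taylor expansion of the Poisson kernel. The same tools locate the blow-up point, and a small modification covers $N=5$.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction and main results}

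Let $\Omega$ be a smooth bounded domain in $\R^N$, $N\ge4$. Brezis and Nirenberg \cite{BN} showed that
\begin{equation}\label{BN}
-\Delta u=u^{\frac{N+2}{N-2}}+\eps u,\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
is solvable for every small $\eps>0$. The behavior of the solutions as $\eps\to0$ is governed by the Robin function $\cR(x)=H(x,x)>0$. Here
\[
G(x,\xi)=\Gamma(x-\xi)-H(x,\xi),\qquad \Gamma(x)=\frac{1}{(N-2)|\mathbb S^{N-1}|\,|x|^{N-2}},
\]
is the Dirichlet Green's function of $-\Delta$ in $\Omega$. By the work of Rey \cite{Rey89,Rey90} and Han \cite{Han}, a single bubble can only form at a critical point of $\cR$. For $N\ge5$ and a nondegenerate critical point, the concentrating solution is unique by Glangetas \cite{Gl} and nondegenerate by Grossi \cite{Gr}. Solutions with several bubbles were counted by Cao, Luo and Peng \cite{CLP}.

Our subject is the Hartree analogue of \eqref{BN},
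\begin{equation}\label{NC}
\begin{cases}
-\Delta u=\displaystyle\Big(\int_\Omega\frac{u^{p}(\xi)}{|x-\xi|^\mu}\,d\xi\Big)u^{p-1}+\eps u,\quad u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Throughout, $0<\mu\le4$, $\mu<N$ and $p=2_\mu^*=\frac{2N-\mu}{N-2}$, so that $p\ge2$. Gao and Yang \cite{GY} proved existence for \eqref{NC}. Yang and Zhao \cite{YZ} related blow-up to the critical points of $\cR$, and Yang, Ye and Zhao \cite{YYZ} constructed concentrating solutions. The blow-up profiles are the bubbles
\[
U_{z,\lambda}(x)=\Big(\frac{\lambda}{1+\lambda^2|x-z|^2}\Big)^{\frac{N-2}{2}},\qquad z\in\R^N,\ \lambda>0,
\]
by the following result of Du and Yang and of Guo, Hu, Peng and Shuai.

\begin{Pro}[\cite{DY,GHPS}]\label{class}
Let $A>0$. Every positive solution $v\in D^{1,2}(\R^N)$ of $-\Delta v=A(|\cdot|^{-\mu}*v^p)v^{p-1}$ is a constant multiple of some $U_{z,\lambda}$.
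\end{Pro}

Let $u_\eps\in H_0^1(\Omega)$ be solutions of \eqref{NC} with maximum points $x_\eps$. Following Squassina, Yang and Zhao \cite{SYZ}, we assume that
\begin{equation}\label{H}
\lambda_\eps^{\frac{N-2}{2}}:=u_\eps(x_\eps)=\max_\Omega u_\eps\to\infty\quad\text{as }\eps\to0,\qquad u_\eps\le CU_{x_\eps,\lambda_\eps}\quad\text{in }\Omega.
\end{equation}
We reprove both theorems of that paper. The first one locates the blow-up point.

\begin{Thm}\label{location}
Let $N\ge4$ and let $u_\eps$ be solutions of \eqref{NC} satisfying \eqref{H}. Then every limit point of $x_\eps$, as $\eps\to0$, lies in $\Omega$ and is a critical point of $\cR$.
\end{Thm}

The second one is the main result. As usual, $PU_{z,\lambda}$ is the element of $H_0^1(\Omega)$ with the same Laplacian as $U_{z,\lambda}$.

\begin{Thm}\label{main}
Let $N\ge6$ and $0<\mu\le4$, and let $x_0\in\Omega$ be a nondegenerate critical point of $\cR$. For $j=1,2$, let
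\[
u_\eps^{(j)}=PU_{x_\eps^{(j)},\lambda_\eps^{(j)}}+w_\eps^{(j)}
\]
be solutions of \eqref{NC} satisfying \eqref{H}, with $x_\eps^{(j)}\to x_0$. Then for all small $\eps$,
\[
u_\eps^{(1)}=u_\eps^{(2)},\qquad x_\eps^{(1)}=x_\eps^{(2)},\qquad\lambda_\eps^{(1)}=\lambda_\eps^{(2)},\qquad w_\eps^{(1)}=w_\eps^{(2)}.
\]
\end{Thm}

\begin{Rek}\rm
The arXiv version of \cite{SYZ} also requires that $\mu<4$ be close to $0$, or close to $4$ if $N=6$. Its Remark 1.2 names $(N,\mu)=(6,4)$ and $N=5$ as cases that its method does not reach. The first is part of Theorem~\ref{main}, and the second is treated in Appendix~\ref{five}.
\end{Rek}

As in \cite{DLY,CLP,SYZ}, we blow up the normalized difference of two solutions and use Pohozaev identities to show that the limit vanishes. In \cite{SYZ} these identities are written on a small ball. This produces many double integrals, which are estimated by expanding the solutions around projected bubbles. Three choices make that work unnecessary.
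\begin{enumerate}
\item We write the Pohozaev identities on $\Omega$ itself. The Hartree term then drops out exactly.
\item We divide the difference by a bubble before taking its supremum. Its sharp decay is then part of the normalization, and no iteration is needed.
\item We Taylor expand the Poisson kernel. To the required order, a normal derivative depends only on the mass and the first moment of the source, and dominated convergence gives the limits of both.
\end{enumerate}
In particular, we need no estimate of $w_\eps^{(j)}$ and no rate of convergence to the bubble.

The separate ingredients have precedents. Identities on $\partial\Omega$ were used for blow-up problems by Brezis and Peletier \cite{BP} and Han \cite{Han}. The closest model for Section~\ref{vanish} is Grossi's proof of nondegeneracy for \eqref{BN} in \cite{Gr}; see also Takahashi \cite{Ta}. For \eqref{NC}, Pan, Wen and Yang \cite{PWY} found the blow-up rate and the Morse index of asymptotically minimizing solutions by arguments in that tradition. Weighted supremum norms are customary in gluing constructions such as \cite{DFM}. What we add is the way these tools are combined to compare two solutions.

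All Riesz potentials will be handled by one family of positive operators. Put $\langle y\rangle=(1+|y|^2)^{1/2}$. For $0<s<N$ and bounded measurable $\theta$, let
\[
K_s\theta(y)=\frac{\langle y\rangle^{s}}{\gamma_s}\int_{\R^N}\frac{\theta(\xi)\,d\xi}{|y-\xi|^{s}\langle\xi\rangle^{2N-s}},\qquad
\gamma_s=\int_{\R^N}\frac{d\xi}{|\xi|^{s}\langle\xi\rangle^{2N-s}}.
\]
We also set
\[
U=U_{0,1},\qquad W=-\Delta U=N(N-2)\langle y\rangle^{-N-2},\qquad m_0=\int_{\R^N}W,\qquad Z_0=\tfrac{N-2}{2}U+y\cdot\nabla U.
\]

\begin{Lem}\label{K}
\textup{(i)} $K_s1=1$. In particular $\|K_s\theta\|_\infty\le\|\theta\|_\infty$.

\textup{(ii)} If $\theta_n$ is uniformly bounded and $\theta_n\to\theta$ pointwise, then $K_s\theta_n\to K_s\theta$ uniformly on $\R^N$.

\textup{(iii)} If $\phi$ is bounded and continuous and $\phi=K_{N-2}\big(pK_\mu\phi+(p-1)\phi\big)$, then $\phi U=c_0Z_0+c\cdot\nabla U$ for some $c_0\in\R$ and $c\in\R^N$.
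\end{Lem}

Part (iii) is the nondegeneracy of the bubble, due in the full range of $\mu$ to Li, Liu, Tang and Xu \cite{LLTX}. In the form needed here their argument takes a few lines, which we include in Appendix~\ref{sphere}.

\medskip
\noindent{\bf Notation.}
Functions on $\Omega$ are extended by zero, and $C$ denotes positive constants independent of $\eps$. For $v\ge0$ let $F(v)=N(N-2)\gamma_\mu^{-1}(|\cdot|^{-\mu}*v^p)v^{p-1}$. The definition of $K_s$, Lemma~\ref{K}(i) and $\Gamma*W=U$ give
\begin{equation}\label{FK}
F(\theta U)=W\,\theta^{p-1}K_\mu(\theta^p)\quad(\theta\ge0),\qquad\qquad\Gamma*(\theta W)=U\,K_{N-2}\theta.
\end{equation}
Thus $F(U)=W$, and $0\le v\le CU$ implies $0\le F(v)\le CW$. From now on all solutions are multiplied by the fixed constant that turns the equation in \eqref{NC} into
\begin{equation}\label{eq}
-\Delta u=F(u)+\eps u.
\end{equation}
This leaves $x_\eps$ unchanged, multiplies $\lambda_\eps$ by a constant, and preserves \eqref{H}. Convolution with $|\cdot|^{-\mu}$ is bounded from $L^1\cap L^\infty$ to $C^{0,\alpha}$ for small $\alpha>0$. So bounded solutions belong to $C^2(\overline\Omega)$, by $L^q$ and Schauder estimates.

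Points of $\partial\Omega$ are called $\sigma$, and $\nu$ is the outer unit normal. Once a center $z\in\Omega$ and a scale $\lambda$ have been chosen, we write
\[
\tilde\Omega=\lambda(\Omega-z),\qquad\tilde v(y)=\lambda^{-\frac{N-2}{2}}v(z+y/\lambda),\qquad q_v=-\lambda^{\frac{N-2}{2}}\partial_\nu v\quad\text{on }\partial\Omega.
\]
Equation \eqref{eq} becomes $-\Delta\tilde u=F(\tilde u)+\eps\lambda^{-2}\tilde u$ in $\tilde\Omega$.

\medskip
Section~\ref{poh} contains the boundary identities and the proof of Theorem~\ref{location}. Theorem~\ref{main} is proved in Section~\ref{uniq}, apart from one lemma whose proof is Section~\ref{vanish}. Appendix~\ref{sphere} proves Lemma~\ref{K}. Appendix~\ref{five} is not needed for either theorem.

\section{Global Pohozaev identities and blow-up points}\label{poh}

\subsection{Identities on the boundary}
The following identities are of a well-known type; compare \cite{GY}.

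\begin{Lem}\label{Poh}
Let $u\in C^2(\overline\Omega)$ be a positive solution of \eqref{eq} vanishing on $\partial\Omega$. For any center $z$ and scale $\lambda$,
\begin{equation}\label{P}
\int_{\partial\Omega}q_u^2\,\nu\,d\sigma=0,\qquad\qquad\int_{\partial\Omega}q_u^2\,(\sigma-z)\cdot\nu\,d\sigma=2\eps\lambda^{N-4}\int_{\R^N}\tilde u^2.
\end{equation}
\end{Lem}

\begin{proof}
Let $\Lambda u=\frac{N-2}{2}u+(x-z)\cdot\nabla u$. The integral $\iint u^p(x)u^p(\xi)|x-\xi|^{-\mu}\,dx\,d\xi$ over $\R^N\times\R^N$ does not change when $u$ is replaced by $u(\cdot+te_k)$ or by $t^{\frac{N-2}{2}}u(z+t(\cdot-z))$. Since $u^p\in C_c^1(\R^N)$, we may differentiate in $t$, and we find
\[
\int_\Omega F(u)\,\partial_ku=\int_\Omega F(u)\,\Lambda u=0.
\]
As $u=0$ on $\partial\Omega$, integration by parts gives $\int_\Omega u\,\partial_ku=0$, $\int_\Omega u\,\Lambda u=-\int_\Omega u^2$ and
\[
\int_\Omega\Delta u\,\partial_ku=\frac12\int_{\partial\Omega}(\partial_\nu u)^2\nu_k\,d\sigma,\qquad
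\int_\Omega\Delta u\,\Lambda u=\frac12\int_{\partial\Omega}(\partial_\nu u)^2(\sigma-z)\cdot\nu\,d\sigma.
\]
Now test \eqref{eq} with $\partial_ku$ and with $\Lambda u$, and use $\int u^2=\lambda^{-2}\int\tilde u^2$.
\end{proof}

Let $\cP_x(\sigma)=-\partial_{\nu_\sigma}G(\sigma,x)$ be the Poisson kernel. It is harmonic in $x$, and
\begin{equation}\label{rep}
-\partial_\nu v(\sigma)=\int_\Omega\cP_x(\sigma)\,(-\Delta v)(x)\,dx\qquad\text{if }v\in C^2(\overline\Omega),\ v|_{\partial\Omega}=0.
\end{equation}
We use two classical facts about $\cP$. The first is the bound (see \cite{Wi})
\begin{equation}\label{Pbound}
0\le\cP_x(\sigma)\le C\operatorname{dist}(x,\partial\Omega)\,|x-\sigma|^{-N}\le C|x-\sigma|^{1-N}.
\end{equation}
The second is the pair of formulas of Brezis and Peletier \cite{BP} (see also \cite{Han}). With our sign convention for $\cR$, they state that for all $z\in\Omega$,
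\begin{equation}\label{BP}
\int_{\partial\Omega}\cP_z^2\,\nu\,d\sigma=\nabla\cR(z),\qquad\qquad\int_{\partial\Omega}\cP_z^2\,(\sigma-z)\cdot\nu\,d\sigma=(N-2)\cR(z).
\end{equation}

The next lemma links \eqref{P} to \eqref{BP}. We shall apply it to one solution, and to the sum and the difference of two solutions.

\begin{Lem}\label{flux}
Let $z$ stay in a compact subset of $\Omega$ and let $\lambda\ge2$. Suppose that $v\in C^2(\overline\Omega)$ vanishes on $\partial\Omega$ and that
\[
-\Delta\tilde v=g+\eps\lambda^{-2}\tilde v,\qquad|\tilde v|\le CU,\qquad|g|\le CW\qquad\text{in }\tilde\Omega.
\]
Put $m=\int_{\tilde\Omega}g\,dy$ and $b=\int_{\tilde\Omega}y\,g\,dy$. Then, uniformly on $\partial\Omega$,
\begin{equation}\label{exp}
q_v=m\,\cP_z+\lambda^{-1}\,b\cdot\nabla_z\cP_z+O\big(\eps+\lambda^{-2}\ln\lambda\big).
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{rep},
\[
q_v(\sigma)=\int_\Omega\cP_x(\sigma)\,\lambda^Ng(\lambda(x-z))\,dx+\eps\int_\Omega\cP_x(\sigma)\,\lambda^{\frac{N-2}{2}}v(x)\,dx.
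\]
The last term is $O(\eps)$, by \eqref{Pbound} and $\lambda^{\frac{N-2}{2}}|v(x)|\le C|x-z|^{2-N}$. In the first term write
\[
\cP_x=\cP_z+(x-z)\cdot\nabla_z\cP_z+T_x.
\]
The affine part gives the two main terms of \eqref{exp}. Fix $r>0$, independent of $z$, with $B_{2r}(z)\subset\Omega$. For $x\in B_r(z)$ we have $|T_x|\le C|x-z|^2$, by interior estimates for harmonic functions. For other $x$ we have $|T_x(\sigma)|\le C|x-\sigma|^{1-N}$ and $\lambda^NW(\lambda(x-z))\le C\lambda^{-2}$. So $T_x$ contributes at most
\[
C\lambda^{-2}\int_{|y|<r\lambda}|y|^2W\,dy+C\lambda^{-2}=O(\lambda^{-2}\ln\lambda).\qedhere
\]
\end{proof}

Note that $(1+|y|)W\in L^1(\R^N)$. Hence $m$ and $b$ are bounded, and pointwise convergence of $g$ is enough to pass to the limit in them.

\subsection{Position of the blow-up point}

\begin{proof}[Proof of Theorem~\ref{location}]
Consider a sequence along which $x_\eps\to x_0\in\overline\Omega$. Take $z=x_\eps$ and $\lambda=\lambda_\eps$, and put $q=q_{u_\eps}$ and $h=-\lambda^{\frac{N-2}{2}}\Delta u_\eps$. By \eqref{H} and \eqref{FK},
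\[
0\le h(x)\le C\lambda^NW(\lambda(x-z))+C\eps\lambda^{N-2}U(\lambda(x-z)).
\]
Thus $h\le C\lambda^N$, $\int_\Omega h\le C$, and $h\to0$ uniformly outside each neighborhood of $x_0$. Splitting Green's representation of $u_\eps(z)$ at $|x-z|=t/\lambda$, we get
\[
1=\lambda^{2-N}\int_\Omega G(z,x)h(x)\,dx\le Ct^2+Ct^{2-N}\int_\Omega h\qquad\text{for all }t>0.
\]
A small fixed $t$ gives $\int_{\partial\Omega}q=\int_\Omega h\ge C^{-1}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{low}
\int_{\partial\Omega}q^2\,d\sigma\ge C^{-1}.
\end{equation}

Suppose that $x_0\in\partial\Omega$. Choose $r>0$ such that $\nu\cdot\nu(x_0)\ge\frac12$ on $\partial\Omega\cap B_r(x_0)$. For $\sigma\notin B_r(x_0)$ and $0<\delta<r/2$, \eqref{rep} and \eqref{Pbound} give
\[
0\le q(\sigma)\le C\delta r^{-N}+C\sup_{\Omega\setminus B_\delta(x_0)}h.
\]
Since $\delta$ is arbitrary, $q\to0$ uniformly on $\partial\Omega\setminus B_r(x_0)$. The first identity in \eqref{P} now yields
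\[
0=\int_{\partial\Omega}q^2\,\nu\cdot\nu(x_0)\,d\sigma\ge\frac12\int_{\partial\Omega}q^2\,d\sigma-o(1),
\]
contrary to \eqref{low}. So $x_0\in\Omega$.

By Lemma~\ref{flux}, $q=m\cP_{x_0}+o(1)$, and $m$ stays away from $0$ by \eqref{low}. The first identities in \eqref{P} and \eqref{BP} give $m^2\nabla\cR(x_0)=o(1)$. Hence $\nabla\cR(x_0)=0$.
\end{proof}

\section{Local uniqueness of single-bubble solutions}\label{uniq}

\subsection{Estimates for the height and the center}

\begin{Lem}\label{one}
Let $N\ge5$ and let $u_\eps$ be solutions satisfying \eqref{H}, with $x_\eps\to x_0\in\Omega$. With center $x_\eps$ and scale $\lambda_\eps$ we have $\tilde u_\eps\to U$ in $C^2_{\rm loc}(\R^N)$, and
\begin{equation}\label{rate}
2\eps\lambda_\eps^{N-4}\int_{\R^N}U^2\ \longrightarrow\ L:=(N-2)m_0^2\,\cR(x_0)>0.
\end{equation}
If moreover $N\ge6$ and $x_0$ is a nondegenerate critical point of $\cR$, then
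\begin{equation}\label{center}
\eps=O(\lambda_\eps^{-2}),\qquad\qquad\lambda_\eps|x_\eps-x_0|\to0.
\end{equation}
\end{Lem}

\begin{proof}
We have $\tilde u_\eps\le CU$ and $F(\tilde u_\eps)\le CW$. Testing the equation with $\tilde u_\eps$ gives $\int|\nabla\tilde u_\eps|^2\le C\int(WU+U^2)<\infty$. By interior $L^q$ and Schauder estimates, $\tilde u_\eps$ is bounded in $C^{2,\alpha}_{\rm loc}(\R^N)$. Any subsequential limit $v$ lies in $D^{1,2}(\R^N)$ and satisfies $0\le v\le v(0)=1$. It solves $-\Delta v=F(v)$ by dominated convergence, and it is positive by the maximum principle. By Proposition~\ref{class} it is a multiple of a bubble. Since $F(U)=-\Delta U$, the multiple is $1$, and $\max v=v(0)=1$ forces $v=U$.

Apply Lemma~\ref{flux} with $g=F(\tilde u_\eps)$, which tends to $W$ pointwise. Then $m\to m_0$ and $b\to\int yW=0$, so
\begin{equation}\label{qu}
q_{u_\eps}=m\,\cP_{x_\eps}+o(\lambda_\eps^{-1})+O(\eps).
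\end{equation}
The second identities in \eqref{P} and \eqref{BP} give \eqref{rate}. If $N\ge6$, it follows that $\eps=O(\lambda_\eps^{-2})$, so the whole error in \eqref{qu} is $o(\lambda_\eps^{-1})$. The first identities then give $\nabla\cR(x_\eps)=o(\lambda_\eps^{-1})$. Finally, $|x_\eps-x_0|\le C|\nabla\cR(x_\eps)|$ by nondegeneracy.
\end{proof}

\subsection{The uniqueness argument}\label{arg}
Assume the hypotheses of Theorem~\ref{main} and abbreviate $u_j=u_\eps^{(j)}$. Suppose that $u_1\ne u_2$ along a sequence $\eps\to0$. We rescale both solutions with the same center and the same scale,
\[
z=x_0,\qquad\lambda=\lambda_\eps^{(1)}.
\]
By \eqref{rate} and \eqref{center}, $\lambda_\eps^{(j)}/\lambda\to1$ and $\lambda|x_\eps^{(j)}-z|\to0$. Therefore \eqref{H} and Lemma~\ref{one} give
\begin{equation}\label{theta}
\tilde u_j=\theta_jU,\qquad0\le\theta_j\le C,\qquad\theta_j\to1\ \text{ pointwise in }\R^N.
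\end{equation}
Define
\[
\eta=\frac{u_1-u_2}{\|\theta_1-\theta_2\|_\infty},\qquad\text{so that}\qquad\tilde\eta=\phi_\eps U,\quad\|\phi_\eps\|_\infty=1.
\]
For $r\ge1$ we have $\theta_1^r-\theta_2^r=a_r(\theta_1-\theta_2)$, where $a_r=r\int_0^1(t\theta_1+(1-t)\theta_2)^{r-1}dt$ is uniformly bounded and tends to $r$ pointwise. This applies to $r=p$ and to $r=p-1$, because $p\ge2$. Subtracting the two equations and using \eqref{FK}, we obtain
\begin{equation}\label{diff}
-\Delta\tilde\eta=\psi_\eps W+\eps\lambda^{-2}\tilde\eta\quad\text{in }\tilde\Omega,\qquad\quad
\psi_\eps=\theta_1^{p-1}K_\mu(a_p\phi_\eps)+a_{p-1}\phi_\eps\,K_\mu(\theta_2^p).
\end{equation}
By Lemma~\ref{K}(i), $\|\psi_\eps\|_\infty\le C$. Both $\phi_\eps$ and $\psi_\eps$ vanish outside $\tilde\Omega$.

\begin{Lem}\label{limit}
Along a subsequence, $\tilde\eta\to Z$ and $\psi_\eps W\to-\Delta Z$ pointwise in $\R^N$, where $Z=c_0Z_0+c\cdot\nabla U$ for some $c_0\in\R$ and $c\in\R^N$.
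\end{Lem}

\begin{proof}
The functions $\tilde\eta$ and $\Delta\tilde\eta$ are uniformly bounded in $\tilde\Omega$. So a subsequence of $\tilde\eta$ converges locally uniformly to some $Z=\phi U$ with $|\phi|\le1$. By Lemma~\ref{K}(i) and (ii),
\[
\psi_\eps\to\psi:=pK_\mu\phi+(p-1)\phi\qquad\text{pointwise},
\]
and hence $-\Delta Z=\psi W$ in the sense of distributions. By \eqref{FK}, the function $Z-UK_{N-2}\psi$ is harmonic in $\R^N$. It tends to $0$ at infinity, so it vanishes. Thus $\phi=K_{N-2}\psi$, and Lemma~\ref{K}(iii) applies.
\end{proof}

The next lemma is proved in Section~\ref{vanish}.

\begin{Lem}\label{zero}
In Lemma~\ref{limit}, $c=0$ and $c_0=0$.
\end{Lem}

\begin{proof}[Proof of Theorem~\ref{main}]
Write \eqref{diff} as $-\Delta\tilde\eta=\chi_\eps W$, where $\chi_\eps=\psi_\eps+\eps\lambda^{-2}\phi_\eps U/W$. By Lemmas~\ref{limit} and~\ref{zero}, $\psi_\eps\to0$ pointwise. By \eqref{center}, $\eps\lambda^{-2}U/W\le C(\langle y\rangle/\lambda)^4$, which is bounded on $\tilde\Omega$ and tends to $0$ pointwise. So $\chi_\eps$ is uniformly bounded on $\R^N$ and tends to $0$ pointwise. The Green's function of $\tilde\Omega$ lies between $0$ and $\Gamma$, whence
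\[
|\tilde\eta|\le\Gamma*(|\chi_\eps|W)=U\,K_{N-2}|\chi_\eps|.
\]
By Lemma~\ref{K}(ii), this gives $1=\|\phi_\eps\|_\infty\le\big\|K_{N-2}|\chi_\eps|\big\|_\infty\to0$, a contradiction.

Thus, for small $\eps$, $u_\eps^{(1)}=u_\eps^{(2)}$ and consequently $\lambda_\eps^{(1)}=\lambda_\eps^{(2)}$. Rescale this solution with center $x_\eps^{(1)}$. Since $D^2U(0)$ is negative definite, Lemma~\ref{one} shows that the rescaled function is strictly concave on a fixed ball around $0$. It attains its maximum both at $0$ and at $\lambda(x_\eps^{(2)}-x_\eps^{(1)})=o(1)$. Hence $x_\eps^{(1)}=x_\eps^{(2)}$ for small $\eps$, and then also $w_\eps^{(1)}=w_\eps^{(2)}$.
\end{proof}

\section{Proof of Lemma \ref{zero}}\label{vanish}

Put $v=u_1+u_2$. Subtract the identities \eqref{P} for $u_2$ from those for $u_1$, and divide by $\|\theta_1-\theta_2\|_\infty$. The result is
\begin{equation}\label{PD}
\int_{\partial\Omega}q_vq_\eta\,\nu\,d\sigma=0,\qquad\qquad\int_{\partial\Omega}q_vq_\eta\,(\sigma-z)\cdot\nu\,d\sigma=2\eps\lambda^{N-4}\int_{\R^N}\tilde v\tilde\eta.
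\end{equation}
Lemma~\ref{flux} applies to $v$ with $g=F(\tilde u_1)+F(\tilde u_2)$. By \eqref{theta} this tends to $2W$, whose first moment is zero. The lemma also applies to $\eta$, with $g=\psi_\eps W\to-\Delta Z$. Since $\eps=O(\lambda^{-2})$, we get
\begin{equation}\label{qq}
q_v=M\,\cP_z+o(\lambda^{-1}),\qquad\qquad q_\eta=m\,\cP_z+\lambda^{-1}b\cdot\nabla_z\cP_z+o(\lambda^{-1}),
\end{equation}
where $M$, $m$ and $b$ do not depend on $\sigma$. Now $-\Delta Z=c_0\big(\frac{N+2}{2}W+y\cdot\nabla W\big)+c\cdot\nabla W$. So dominated convergence, parity and integration by parts give
\begin{equation}\label{mom}
M\to2m_0,\qquad m\to\int_{\R^N}(-\Delta Z)=-\frac{N-2}{2}\,m_0c_0,\qquad b\to\int_{\R^N}y\,(-\Delta Z)=-m_0\,c.
\end{equation}

\smallskip
\noindent{\bf Step 1.} \emph{The translations.}
Differentiating the first formula of \eqref{BP} in the direction $b$ gives
\[
2\int_{\partial\Omega}\cP_z\,(b\cdot\nabla_z\cP_z)\,\nu\,d\sigma=D^2\cR(z)\,b.
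\]
By \eqref{qq}, the first identity in \eqref{PD} therefore reads
\begin{equation}\label{step1}
0=Mm\,\nabla\cR(z)+\frac{M}{2\lambda}\,D^2\cR(z)\,b+o(\lambda^{-1}).
\end{equation}
The first term is exactly zero, because $z=x_0$. Multiplying by $\lambda$ and using \eqref{mom}, we find $D^2\cR(x_0)c=0$. Hence $c=0$.

\smallskip
\noindent{\bf Step 2.} \emph{The dilation.}
Consider the second identity in \eqref{PD}. By \eqref{qq} and \eqref{BP}, its left side is $Mm(N-2)\cR(x_0)+o(1)$, which tends to $-(N-2)Lc_0$ by \eqref{mom}. On the right side $|\tilde v\tilde\eta|\le CU^2\in L^1(\R^N)$, so
\[
\int_{\R^N}\tilde v\tilde\eta\ \longrightarrow\ 2\int_{\R^N}UZ=-2c_0\int_{\R^N}U^2.
\]
By \eqref{rate}, the right side tends to $-2Lc_0$. Therefore $(N-4)Lc_0=0$, and $c_0=0$. \qed

\appendix

\section{Proof of Lemma \ref{K}}\label{sphere}

We pass to the sphere, as in \cite{Li,FL,LLTX}. The stereographic map $\pi(y)=\langle y\rangle^{-2}(2y,1-|y|^2)\in\mathbb S^N$ has Jacobian $2^N\langle y\rangle^{-2N}$ and satisfies $|\pi(y)-\pi(\xi)|=2|y-\xi|\langle y\rangle^{-1}\langle\xi\rangle^{-1}$. If we identify $\theta$ with $\theta\circ\pi^{-1}$, then
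\[
K_s\theta(\omega)=\frac{2^{s-N}}{\gamma_s}\int_{\mathbb S^N}\frac{\theta(\omega')}{|\omega-\omega'|^s}\,d\omega'.
\]
By rotation invariance $K_s1$ is constant, and its value at $y=0$ is $1$. This proves (i). For $1<r<N/s$, H\"older's inequality gives $\|K_s\theta\|_\infty\le C\|\theta\|_{L^{r/(r-1)}(\mathbb S^N)}$. So (ii) follows by dominated convergence.

The operator $K_s$ is symmetric, and it is bounded on $L^2(\mathbb S^N)$ by (i) and Schur's test. By the Funk--Hecke formula (see \cite{FL} or \cite[Section 2]{LLTX}), it multiplies the spherical harmonics of degree $k\ge0$ by
\[
\kappa_k(s)=\prod_{i=0}^{k-1}\frac{2i+s}{2i+2N-s}.
\]
These numbers are positive and strictly decreasing in $k$. The same is then true of the eigenvalues $\kappa_k(N-2)\big(p\kappa_k(\mu)+p-1\big)$ of the operator in (iii). For $k=1$ the eigenvalue is
\[
\frac{N-2}{N+2}\Big(\frac{\mu}{N-2}+\frac{N+2-\mu}{N-2}\Big)=1.
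\]
So $\phi$ is a spherical harmonic of degree one, that is, a linear combination of the components of $\pi$. Finally, $\partial_kU=-\frac{N-2}{2}\pi_kU$ for $1\le k\le N$, and $Z_0=\frac{N-2}{2}\pi_{N+1}U$. \qed

\section{The five-dimensional case}\label{five}

\begin{Pro}
Theorem~\ref{main} also holds for $N=5$ and $0<\mu\le4$.
\end{Pro}

\begin{proof}
The assumption $N\ge6$ entered only through $\eps=O(\lambda^{-2})$. This bound was used to discard the term $O(\eps)$ in \eqref{exp} and to control $\chi_\eps$. We avoid it by working with the Poisson kernel of $-\Delta-\eps$. Absorbing the linear term into the operator is a familiar device in low dimensions; compare \cite{BP}.

\smallskip
\noindent{\bf Step 1.} \emph{A bound for the Green operator.}
Let $\cG f(x)=\int_\Omega G(x,\xi)f(\xi)\,d\xi$. For $0<s<N$, $a\in\overline\Omega$ and $\delta\ge0$, the function $k(x)=(\delta+|x-a|)^{-s}$ satisfies
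\begin{equation}\label{Gk}
\cG k\le C(\Omega,s)\,k.
\end{equation}
Indeed, $k(\xi)\le2^sk(x)$ where $|\xi-a|\ge|x-a|/2$. On the remaining ball we have $G(x,\xi)\le C|x-a|^{2-N}$ and $k(\xi)\le k(x)|x-a|^s|\xi-a|^{-s}$, so this ball contributes at most $C|x-a|^2k(x)$.

\smallskip
\noindent{\bf Step 2.} \emph{The modified kernel.}
Let $\cP^\eps=\sum_{n\ge0}(\eps\cG)^n\cP$, with $\cG$ acting on the variable $x$. By \eqref{Pbound} and \eqref{Gk}, the series converges for small $\eps$, and $|\cP_x^\eps(\sigma)-\cP_x(\sigma)|\le C\eps|x-\sigma|^{1-N}$. From $\cP=\cP^\eps-\eps\cG\cP^\eps$ we get $-\Delta_x\cP^\eps=\eps\cP^\eps$. Interior estimates then show that $\cP^\eps\to\cP$ in $C^2_{\rm loc}(\Omega)$, uniformly in $\sigma$. The same relation and the symmetry of $G$ turn \eqref{rep} into
\[
-\partial_\nu v(\sigma)=\int_\Omega\cP_x^\eps(\sigma)\,(-\Delta v-\eps v)(x)\,dx.
\]
Under the hypotheses of Lemma~\ref{flux}, the Taylor expansion in its proof now gives
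\begin{equation}\label{exp5}
q_v=m\,\cP_z^\eps+\lambda^{-1}b\cdot\nabla_z\cP_z^\eps+O(\lambda^{-2}\ln\lambda).
\end{equation}

\smallskip
\noindent{\bf Step 3.} \emph{The modified center.}
By \eqref{BP}, the map $\Phi_\eps(x)=\int_{\partial\Omega}(\cP_x^\eps)^2\nu\,d\sigma$ tends to $\nabla\cR$ in $C^1_{\rm loc}(\Omega)$. Since $D^2\cR(x_0)$ is invertible, $\Phi_\eps$ has a zero $z_\eps\to x_0$, and $|x-z_\eps|\le C|\Phi_\eps(x)|$ on a fixed ball around $x_0$. By \eqref{exp5}, formula \eqref{qu} holds with $\cP^\eps$ in place of $\cP$ and without the term $O(\eps)$. The first identity in \eqref{P} then gives $\Phi_\eps(x_\eps^{(j)})=o(1/\lambda_\eps^{(j)})$. Hence $\lambda_\eps^{(j)}|x_\eps^{(j)}-z_\eps|\to0$.

\smallskip
\noindent{\bf Step 4.} \emph{Conclusion.}
Take $z=z_\eps$ in Section~\ref{arg}. Since \eqref{rate} holds for $N=5$, the statements \eqref{theta}, \eqref{diff} and Lemma~\ref{limit} are unchanged. By \eqref{exp5}, the expansions \eqref{qq} hold with $\cP^\eps$, and \eqref{step1} becomes
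\[
0=Mm\,\Phi_\eps(z_\eps)+\frac{M}{2\lambda}\,D\Phi_\eps(z_\eps)\,b+o(\lambda^{-1}).
\]
Here $\Phi_\eps(z_\eps)=0$ and $D\Phi_\eps(z_\eps)\to D^2\cR(x_0)$, so $c=0$. Step 2 of Section~\ref{vanish} still gives $c_0=0$, because $\cP^\eps_{z_\eps}\to\cP_{x_0}$ uniformly. Thus $\psi_\eps\to0$ pointwise.

Finally, $|\eta|\le U_{z,\lambda}$, and \eqref{Gk} with $s=N-2$, $a=z$ and $\delta=1/\lambda$ gives $\cG U_{z,\lambda}\le CU_{z,\lambda}$. So Green's representation for \eqref{diff} yields
\[
1=\|\phi_\eps\|_\infty\le\big\|K_{N-2}|\psi_\eps|\big\|_\infty+C\eps\to0,
\]
a contradiction. The last paragraph of the proof of Theorem~\ref{main} applies without change.
\end{proof}

\end{document}
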